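# Bidding Games and Stochastic Games: The Equivalence for All Borel Specifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a generalized bidding game, two players steer a token through a finite graph. Some vertices have an owner, and at the others the next move is sold at auction. Asadi, Henzinger, Kafshdar Goharshady, Kebis, and Mallik proved, for five classes of specifications, that the budget needed to win under Richman bidding is one minus the value of the stochastic game in which coin tosses replace the auctions.

We strengthen this equivalence in three ways. First, we prove it for every Borel specification. For arbitrary specifications we determine exactly when a threshold budget exists, and we show that ZFC cannot extend existence even to analytic specifications. Second, we prove that Borel specifications have thresholds under poorman and taxman bidding. For prefix-independent specifications we characterize these thresholds by biased stochastic games. This gives algorithms for parity and mean-payoff thresholds, and an algorithm that approximates discounted-sum thresholds to any precision.

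Finally, we show that owned vertices are not needed for computational equivalence. Simple stochastic games reduce in polynomial time to pure reachability bidding games of out-degree three, by a single reduction that works for all tax rates.

## 1 Introduction

A game on a graph models a system, Eve, interacting with its environment, Adam. Their moves produce an infinite path, and Eve wins if it meets her specification. In a *bidding game*, the players hold budgets and buy their moves at auction. The winning bid goes to the opponent under *Richman* bidding and to the bank under *poorman* bidding. Under *taxman* bidding it is split between them. The main quantity of interest is the *threshold*: the share of the money above which Eve wins and below which Adam wins.

Asadi et al. [1] introduced *generalized bidding games* (GBGs), which have both bidding vertices and control vertices owned by the players. They proved that Richman GBGs are structurally equivalent to simple stochastic games (SSGs): if bidding vertices are read as random vertices, the threshold is one minus the value. Their theorem covers reachability, safety, parity, mean-payoff, and discounted-sum specifications, by arguments tailored to these classes.

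Our main result is that **the equivalence holds for every Borel specification** (Theorem 5). This includes, for instance, all Boolean combinations of parity, energy, mean-payoff, and discounted-sum conditions, in any number of dimensions. For a specification that is not Borel, the equivalence still holds whenever the threshold exists, and we give an exact criterion for existence (Theorem 11). Existence for all analytic specifications is not provable in ZFC (Proposition 12).

**Example 1 (Richman versus poorman bidding).** Take two bidding vertices $0,1$ with all four edges, so that plays are binary sequences. The Richman threshold of a Borel set is one minus its fair-coin probability. Thus any positive budget lets Eve force a normal sequence. Now ask that the upper frequency of $1$ be at least $r\in(0,1)$. The fair-coin probability is $0$ or $1$, but the poorman threshold is $r$ [6]. This is the *bias* of the coin at which the probability jumps from $0$ to $1$.

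Our second result accounts for both behaviors. Thresholds exist for all Borel specifications and all tax rates. For prefix-independent specifications, they are determined by local equations together with stochastic games whose bias depends on the threshold (Theorem 13). It follows that parity and mean-payoff thresholds can be compared with $1/2$ in PSPACE, and that discounted-sum thresholds can be computed to any precision (Corollary 14 and Theorem 15). Existence and computation for other mechanisms were conjectured in [1], and computability of the discounted-sum value was left open there.

Our third result concerns *pure* bidding games, which have no control vertices. Under Richman bidding they correspond to random-turn games, a special case of SSGs whose relation to the general case was unresolved [1, 4]. We show that **pure reachability bidding games are as hard as SSGs** (Theorem 16), already with out-degree three. Pure Richman games of out-degree two correspond to Markov chains, so this degree is optimal unless SSGs can be solved in polynomial time.

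### Related Work

Lazarus et al. [16] studied the three mechanisms for reachability, and found the local equations and the link to random-turn games. Pure parity and mean-payoff games were solved in [5, 6, 7]. The bias $p_\tau$ used below comes from the treatment of strongly connected mean-payoff games in [7], which also gives PSPACE bounds for pure games. Determinacy has further been studied for discrete bidding [2, 8] and for multiplayer continuous bidding with a bounded horizon [11]. Under all-pay bidding, thresholds can fail to exist even with a bounded horizon; see [11].

Our existence proof adapts the auxiliary game from Martin's proof of Blackwell determinacy [19]; see also [17, 14]. We read its auxiliary values as budgets and let the coin depend on them. Approximating stochastic values by closed sets is a known consequence of Martin's method [3]. The Richman half of Example 1 is essentially Ville's theorem in game-theoretic probability [22].

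For discounted sums, Bertrand et al. [9] recently showed how to approximate the probability of exceeding a bound in a Markov chain. Theorem 15 does this for games. Like their proof, ours isolates a finite set of residual targets.

## 2 Generalized Bidding Games with Taxes

**Definition 2 (Generalized bidding game [1]).** A *game graph* $\mathcal G=(V,V_{\mathtt E},V_{\mathtt A},V_{\mathtt b},E)$ is a finite directed graph whose vertices are partitioned into Eve's vertices, Adam's vertices, and bidding vertices. Every vertex $v$ has a nonempty set $E(v)$ of successors. A *GBG* is a pair $(\mathcal G,\varphi)$ with a *specification* $\varphi\subseteq V^\omega$. It is *simple* if all bidding vertices have two successors, and *pure* if $V=V_{\mathtt b}$.

**Semantics.** In a configuration $(v,x)$, the token is on $v$, Eve has budget $x\in[0,1]$, and Adam has $1-x$. At a control vertex, the owner moves and the budgets do not change. At a bidding vertex, the players simultaneously name an affordable bid and a successor, and the higher bidder's successor is taken.

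With tax rate $\tau\in[0,1]$, the winner pays the bid $b$, the opponent receives $(1-\tau)b$, and the budgets are rescaled to sum to $1$. Richman bidding is $\tau=0$. Poorman bidding is $\tau=1$, where we disallow the bid $b=1$ because it would leave no money in the game.

**Stakes.** Eve's new budget is $\frac{x-b}{1-\tau b}$ if she wins the auction, and $\frac{x+(1-\tau)b}{1-\tau b}$ if Adam does. Define the *stake* $s$ of a bid and the *bias* $p=p_\tau$ by
$$s=\frac{(2-\tau)b}{1-\tau b},\qquad p_\tau(x)=\frac{1-\tau+\tau x}{2-\tau}.$$
The two outcomes become
$$x-(1-p(x))\,s\qquad\text{and}\qquad x+p(x)\,s. \tag{1}$$
The stake increases with the bid. A player can afford a stake $s\ge0$ exactly when winning with it leaves Eve's budget in $[0,1]$.

We call any continuous nondecreasing $p\colon[0,1]\to[0,1]$ a *rule*, and use (1) to define bidding under that rule. Richman bidding is the constant rule $1/2$. The taxman rules satisfy
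$$p_\tau(1-x)=1-p_\tau(x),\qquad |p_\tau(x)-\tfrac12|\le|x-\tfrac12|. \tag{2}$$

**Specifications.** We give $V^\omega$ the product topology. A specification is *prefix-independent* if adding or deleting a finite prefix does not affect membership. A *parity* specification colors the vertices and asks that the largest color seen infinitely often be even. For rewards $R\colon V\to\mathbb Q$ and a bound $r$, a *mean-payoff* specification asks that $\limsup_k\frac1k\sum_{i<k}R(v_i)\ge r$. A *discounted-sum* specification with factor $\lambda\in(0,1)$ asks that $\sum_i\lambda^iR(v_i)\ge r$. All of these are Borel.

**Definition 3 (Thresholds).** A strategy chooses a player's moves as a function of the history. Eve *wins from* $(v,x)$ if she has a strategy that forces the path into $\varphi$, whatever Adam does and however ties are broken. Adam wins if he can likewise force the complement. A number $\mathit{Th}_\varphi(v)\in[0,1]$ is the *threshold* at $v$ if Eve wins for all $x>\mathit{Th}_\varphi(v)$ and Adam wins for all $x<\mathit{Th}_\varphi(v)$.

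The *threshold problem* asks whether $\mathit{Th}_\varphi(v)\le1/2$.

## 3 From Auctions to Coin Tosses

### 3.1 Preliminaries on Stochastic Games

For $q\in[0,1]$, let $\Gamma_q(\mathcal G)$ be the game in which every auction is replaced by an independent coin toss. Eve gets the move with probability $q$, and Adam gets it otherwise. For pure $\mathcal G$, the game $\Gamma_{1/2}(\mathcal G)$ is a *random-turn game*.

For simple $\mathcal G$, let $\Gamma(\mathcal G)$ be the game in which each bidding vertex moves to a uniformly random successor. The games of this form are the *SSGs* [13].

The *value* of a stochastic game $\mathcal S$ is
$$\mathit{val}_{\mathcal S,\varphi}(v)=\sup_{\sigma_{\mathtt E}}\inf_{\sigma_{\mathtt A}}P_v^{\sigma_{\mathtt E},\sigma_{\mathtt A}}(\varphi).$$
The *value problem* asks whether it is at least $1/2$.

### 3.2 The Structural Equivalence

Our starting point is the following theorem, which our proofs do not use.

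**Theorem 4 (Asadi et al. [1]).** *Let $(\mathcal G,\varphi)$ be a simple GBG with a reachability, safety, parity, mean-payoff, or discounted-sum specification. Under Richman bidding, thresholds exist and $\mathit{Th}_\varphi=1-\mathit{val}_{\Gamma(\mathcal G),\varphi}$.*

We prove the following generalization in Section 4.

**Theorem 5 (Structural equivalence for Borel specifications).** *Let $(\mathcal G,\varphi)$ be a GBG with a Borel specification.*

1. *Thresholds exist under every rule, and so under every tax rate.*
2. *Under a constant rule $q$, we have $\mathit{Th}_\varphi=1-\mathit{val}_{\Gamma_q(\mathcal G),\varphi}$.*
3. *If $\mathcal G$ is simple, then under Richman bidding $\mathit{Th}_\varphi=1-\mathit{val}_{\Gamma(\mathcal G),\varphi}$.*

## 4 General Specifications

We introduce certificates that give strategies in both the bidding game and the stochastic game. We then show that the best certificates of the two players meet.

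### 4.1 Borel Specifications

Fix a rule $p$. For $h\colon E(v)\to\mathbb R$ and $y\in[0,1]$, define the *bidding operator*
$$\mathcal L_v(h;y)=\begin{cases}\min h& v\in V_{\mathtt E},\\ \max h& v\in V_{\mathtt A},\\ p(y)\min h+(1-p(y))\max h& v\in V_{\mathtt b}.\end{cases}$$
It is continuous, nondecreasing in $h$, and nonincreasing in $y$. It commutes with increasing affine maps applied to $h$.

**Lemma 6 (One round).** *Let $h\colon E(v)\to[0,1]$, $y\in[0,1]$, and $\eta\ge0$. Write $(u,x')$ for the configuration following $(v,x)$.*

1. *If $y\ge\mathcal L_v(h;y)$ and $x>y+\eta$, Eve can ensure $x'>h(u)+\eta$.*
2. *If $y\le\mathcal L_v(h;y)$ and $x<y-\eta$, Adam can ensure $x'<h(u)-\eta$.*

*Proof.* In the first case, Eve always names a minimizer of $h$. This settles control vertices. At a bidding vertex she stakes $s=\max h-\min h$. Note that $p(x)\ge p(y)$. If she wins, then
$$x'=x-(1-p(x))s>y+\eta-(1-p(y))s\ge\min h+\eta,$$
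which also shows that she can afford $s$. If Adam wins, his stake is at least $s$, so
$$x'\ge x+p(x)s>y+\eta+p(y)s\ge\max h+\eta.$$
The second case is symmetric: Adam uses the same stake and names a maximizer. ∎

Let $X$ map the finite paths from $v$ to $[0,1]$. For a path $\rho$ ending in $v'$, put
$$(\mathcal LX)(\rho)=\mathcal L_{v'}\big(u\mapsto X(\rho u);\,X(\rho)\big).$$

**Definition 7 (Certificates).** An *Eve certificate* at $v$ is such a function $X$ with $X\ge\mathcal LX$, for which the closed set
$$K_X=\{\text{infinite paths from $v$ all of whose prefixes satisfy } X<1\}$$
is contained in $\varphi$. An *Adam certificate* is such a function $Y$ with $Y\le\mathcal LY$, for which every infinite path whose prefixes all satisfy $Y>0$ lies outside $\varphi$.

The constant functions $X=1$ and $Y=0$ are always certificates.

**Lemma 8 (Soundness).** *Let $X$ and $Y$ be certificates of Eve and Adam at $v$.*

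1. *Eve wins from $(v,x)$ if $x>X(v)$, and Adam wins if $x<Y(v)$.*
2. *Suppose the rule is a constant $q$. In $\Gamma_q(\mathcal G)$, Eve can ensure $K_X$ with probability at least $1-X(v)$, and Adam can ensure a closed set disjoint from $\varphi$ with probability at least $Y(v)$. The same holds in $\Gamma(\mathcal G)$ if $\mathcal G$ is simple and $q=1/2$.*

*Proof.* By Lemma 6, Eve can keep her budget above $X(\rho)$, where $\rho$ is the current path. Her budget never exceeds $1$, so the play lies in $K_X$.

In the stochastic game, let Eve minimize $X$ whenever she moves. The conditional expectation of the next value of $X$ is then at most $(\mathcal LX)(\rho)\le X(\rho)$. So $X$ is a nonnegative supermartingale, and it reaches $1$ with probability at most $X(v)$.

Dually, Adam keeps Eve's budget below $Y$ in the bidding game, and makes $1-Y$ a supermartingale in the stochastic game. ∎

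**Lemma 9 (Completeness).** *Let $\varphi$ be Borel, $y_0\in[0,1)$ rational, and $\varepsilon>0$. At each vertex $v$, either Eve has a certificate with $X(v)=y_0$, or Adam has one with $Y(v)\ge y_0-\varepsilon$.*

*Proof.* We use a variant of the auxiliary game of [19]. Its positions are pairs $(\rho,y)$ of a finite path and a rational $y\in[0,1)$, starting from $(v,y_0)$. If $\rho$ ends in $v'$, a round goes as follows.

- Player I picks $h\colon E(v')\to[0,1]\cap\mathbb Q$ with $y\ge\mathcal L_{v'}(h;y)$.
- Player II picks $u\in E(v')$ with $h(u)<1$. The next position is $(\rho u,h(u))$.

Both players can always move, since the constant $h=y$ is legal and every legal $h$ has $\min h\le y<1$. Player I wins if the resulting path is in $\varphi$. This is a perfect-information game with countably many moves and a Borel winning set. By Borel determinacy [18], one player has a winning strategy.

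**Player I wins.** Put $X(v)=y_0$. As long as $X(\rho)<1$, put $X(\rho u)=h(u)$, where $h$ is the move that the strategy makes after II has followed $\rho$. Once $X$ reaches $1$, keep it at $1$. Then $X\ge\mathcal LX$. Every path in $K_X$ arises from a play of the winning strategy, so $K_X\subseteq\varphi$.

**Player II wins.** We assign a number $Z(\rho)$ to each finite path and declare some paths *live*. Each live path carries a partial play, consistent with II's strategy, that ends in $(\rho,Z(\rho))$. The path $v$ is live, with $Z(v)=y_0$.

Let $\rho$ be live, with $n$ edges and last vertex $v'$. Let $H_u$ be the set of legal moves $h$ that II would now answer by $u$. Put $g(u)=\sup\{h(u):h\in H_u\}$, with $\sup\emptyset=0$. We claim that
$$Z(\rho)\le\mathcal L_{v'}(g;Z(\rho)). \tag{3}$$
Otherwise, by continuity, there is a legal move $h\ge g$ with $h(u)>g(u)$ wherever $g(u)<1$. The answer $u$ to this move has $g(u)\le h(u)<1$. Hence $h(u)>g(u)$, which contradicts $h\in H_u$.

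If $H_u\ne\emptyset$, choose $h\in H_u$ with $h(u)\ge g(u)-\varepsilon2^{-n-1}$. Extend the partial play by $h$ and $u$, and make $\rho u$ live with $Z(\rho u)=h(u)$. If $H_u=\emptyset$, then $\rho u$ and its extensions are not live and get $Z=0$. In both cases $Z(\rho u)\ge g(u)-\varepsilon2^{-n-1}$.

For a path with $n$ edges, define $Y(\rho)=\max\{0,Z(\rho)-\varepsilon2^{-n}\}$. If $Y(\rho)>0$, then $\rho$ is live and $Y(\rho u)\ge g(u)-\varepsilon2^{-n}$ for all $u$. By (3) and $Y(\rho)\le Z(\rho)$,
$$Y(\rho)\le\mathcal L_{v'}\big(g-\varepsilon2^{-n};Z(\rho)\big)\le(\mathcal LY)(\rho).$$
If $Y(\rho)=0$, this inequality between $Y$ and $\mathcal LY$ is trivial. Finally, an infinite path on which $Y$ stays positive has only live prefixes. It comes from a play won by II, so it is not in $\varphi$. ∎

*Proof of Theorem 5.* Let $\alpha=\inf X(v)$ and $\beta=\sup Y(v)$, taken over the certificates of the two players. The players cannot both win from one configuration, so Lemma 8 gives $\beta\le\alpha$. If $\beta<\alpha$, then Lemma 9 fails for a rational $y_0\in(\beta,\alpha)$ and $\varepsilon<y_0-\beta$. Hence $\alpha=\beta$, and this number is the threshold. For a constant rule, Lemma 8 also places the value between $1-\alpha$ and $1-\beta$. ∎

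We record a consequence for later use.

**Lemma 10 (Local equation).** *Let $\varphi$ be Borel, and let $h(u)$ be the threshold at $u\in E(v)$ of the specification $\{\pi:v\pi\in\varphi\}$. Then $\mathit{Th}_\varphi(v)=\mathcal L_v(h;\mathit{Th}_\varphi(v))$.*

*Proof.* By continuity, some $y\in[0,1]$ satisfies $y=\mathcal L_v(h;y)$. By Lemma 6, Eve wins above $y$ and Adam wins below $y$. ∎

**Strategy complexity.** The stakes and successors prescribed by a certificate depend only on the path. So Theorem 5 also holds for the strategies of [1], which see only the path and the current budget.

### 4.2 Arbitrary Specifications

In this subsection, bidding is Richman and $\mathit{val}$ refers to $\Gamma_{1/2}(\mathcal G)$, or to $\Gamma(\mathcal G)$ if $\mathcal G$ is simple. For any $\varphi\subseteq V^\omega$, define
$$\underline{\mathit{val}}_\varphi(v)=\sup_{K\subseteq\varphi\text{ closed}}\mathit{val}_K(v),\qquad \overline{\mathit{val}}_\varphi(v)=\inf_{O\supseteq\varphi\text{ open}}\mathit{val}_O(v).$$
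Every winning bidding strategy can be turned into a certificate at an arbitrarily small cost. This gives a form of the equivalence with no hypothesis on $\varphi$.

**Theorem 11 (Equivalence for arbitrary specifications, proof in Appendix A).** *For every GBG and every vertex $v$, with $\inf\emptyset=1$ and $\sup\emptyset=0$,*
$$\inf\{x:\text{Eve wins from }(v,x)\}=1-\underline{\mathit{val}}_\varphi(v),$$
$$\sup\{x:\text{Adam wins from }(v,x)\}=1-\overline{\mathit{val}}_\varphi(v).$$
*The threshold at $v$ exists if and only if these numbers agree. In that case it equals $1-\mathit{val}_\varphi(v)$, whether the value is defined with inner or with outer probability.*

One might hope that the two numbers agree for all analytic specifications, or at least whenever the stochastic game is determined. Neither statement is provable in ZFC, if ZFC is consistent.

**Proposition 12 (Limits of the equivalence, proof in Appendix A).**

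1. *Thresholds exist in all GBGs with analytic specifications if and only if analytic determinacy holds.*
2. *Under the continuum hypothesis, some simple GBG has no threshold at its initial vertex, although its specification is universally measurable and has probability $1$ under all strategies in the SSG.*

## 5 Taxman Thresholds

Throughout this section, the rule is $p=p_\tau$ for some $\tau\in[0,1]$.

### 5.1 Prefix-Independent Specifications

For a prefix-independent specification, Lemma 10 is a finite system of equations. It has many solutions, including every constant function. We select the right one by examining stochastic games inside its level sets, in the spirit of the value classes of [12].

A *subgame* is a nonempty set $U\subseteq V$ that contains some successor of each of its control vertices and all successors of each of its bidding vertices. It induces a game graph $\mathcal G[U]$. Suppose $f\colon V\to[0,1]$ has the constant value $x$ on a subgame $U$.

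- $U$ is a *valley of $f$ at level $x$* if every edge leaving $U$ from an Eve vertex ends where $f>x$.
- $U$ is a *ridge of $f$ at level $x$* if every edge leaving $U$ from an Adam vertex ends where $f<x$.

**Theorem 13 (Equivalence to biased stochastic games, proof in Appendix B).** *Let $\varphi$ be Borel and prefix-independent. Then $\mathit{Th}_\varphi$ is the unique $f\colon V\to[0,1]$ such that:*

- *(a) $f(v)=\mathcal L_v(f;f(v))$ for all $v$;*
- *(b) for every valley $U$ at level $x$ and every $y\in(x,1)$, all vertices of $\Gamma_{p(y)}(\mathcal G[U])$ have value $1$;*
- *(c) for every ridge $U$ at level $x$ and every $y\in(0,x)$, all vertices of $\Gamma_{p(y)}(\mathcal G[U])$ have value $0$.*

The idea is that a player who scales down all stakes can confine the relevant budgets to a short interval. On that interval the rule is almost constant, so Theorem 5 applies.

For parity and mean-payoff specifications, the three conditions can be written in the first-order theory of the reals.

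**Corollary 14 (Threshold verification complexity, proof in Appendix B).** *For rational $\tau$ and GBGs with reachability, safety, parity, or rational mean-payoff specifications, thresholds are computable algebraic numbers, and the threshold problem is in PSPACE.*

### 5.2 Discounted-Sum Specifications

Cutting a discounted-sum game off after finitely many steps gives lower and upper bounds on the threshold. These bounds need not meet, because a play may have sum exactly $r$. We instead let a play continue while its residual target stays in a given finite set. The threshold is monotone in $r$, so only finitely many targets have a jump larger than a given $\eta>0$. This makes the new bounds converge.

**Theorem 15 (Computability of discounted-sum thresholds, proof in Appendix B).** *Given a GBG with a discounted-sum specification, rational $\tau,\lambda,r$, and a rational $\varepsilon>0$, one can compute the thresholds to within $\varepsilon$. In particular, one can compute to within $\varepsilon$ the optimal probability that the discounted sum in an SSG is at least $r$.*

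## 6 Removing the Control Vertices

In a pure game, both players have the same options at every vertex. We show that such games can nevertheless simulate ownership.

**Theorem 16 (Hardness of pure bidding games, proof in Appendix C).** *From an SSG of size $n$ with a reachability specification and an initial vertex $v_0$, one can construct in polynomial time a pure reachability bidding game with $O(n^2)$ vertices, out-degree at most three, and a vertex $v_{\mathtt{init}}$ with the following property. For every $\tau\in[0,1]$,*
$$\mathit{val}(v_0)\ge\tfrac12\ \Rightarrow\ \mathit{Th}(v_{\mathtt{init}})<\tfrac12,\qquad \mathit{val}(v_0)<\tfrac12\ \Rightarrow\ \mathit{Th}(v_{\mathtt{init}})>\tfrac12.$$

The construction gives each vertex $u$ two entrances. Entering through $u^\uparrow$ carries a small bonus for Eve, and entering through $u^\downarrow$ carries the same bonus for Adam. We scale down the prize for reaching the original target until the bonuses outweigh it. Then each player uses only their own entrances.

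An Eve vertex $v$ with successors $a,b$ becomes a bidding vertex with successors $a^\uparrow,b^\uparrow,v^\downarrow$. If Eve gets the move, she chooses between $a$ and $b$. If Adam gets it, he collects his bonus and returns to $v$. The bonuses cancel on average, so in effect Eve owns $v$.

**Corollary 17 (Computational equivalence).** *For reachability specifications and Richman bidding, the following are polynomial-time equivalent: the threshold problem for GBGs, the threshold problem for pure games of out-degree at most three, the value problem for random-turn games, and the value problem for SSGs.*

*Proof.* The game $\Gamma_{1/2}(\mathcal G)$ becomes an SSG when each coin toss is written as a random vertex leading to an Eve copy and an Adam copy of the bidding vertex. By Theorem 5, all the problems therefore reduce to the last one. Theorems 16 and 5 give the converse reductions. ∎

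## 7 Conclusions and Future Directions

Richman thresholds and stochastic values are complementary for every Borel specification, and more generally whenever the threshold exists. Thresholds of Borel specifications also exist under every tax rate. For reachability, control vertices do not make Richman games harder, up to polynomial-time reductions.

Two questions remain. First, Theorem 15 decides the discounted-sum threshold problem only when the threshold differs from $1/2$. We do not know how to detect equality. Second, the reduction in Theorem 16 is quadratic, and we do not know whether a linear one exists.

## A Omitted Proofs of Section 4

### Proof of Theorem 11

Applying Theorem 5 to closed subsets of $\varphi$ shows that Eve wins with every budget above $1-\underline{\mathit{val}}_\varphi(v)$.

Conversely, fix a strategy that wins from $(v,x_0)$, and let $\varepsilon>0$. We declare some paths live. Each live path $\rho$ carries a history that is consistent with the strategy and ends with budget $Z(\rho)$. The path $v$ is live, with $Z(v)=x_0$. Let $\rho$ be live, with $n$ edges and $Z(\rho)=x$.

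- At an Eve vertex, the extension chosen by the strategy is live, with budget $x$.
- At an Adam vertex, all one-step extensions are live, with budget $x$.
- At a bidding vertex, suppose Eve bids $b$ and names $u$. Then $\rho u$ is live with budget $x-b$, as happens when Adam bids $0$ and also names $u$. If $x+b+\varepsilon2^{-n-1}\le1$, every other one-step extension is live with this budget, as happens when Adam bids $b+\varepsilon2^{-n-1}$.

No other paths are live. Put $X(\rho)=\min\{1,Z(\rho)+\varepsilon2^{-n}\}$ on live paths with $n$ edges, and $X=1$ elsewhere.

The inequality $X\ge\mathcal LX$ is clear where $X=1$ and at control vertices. In the remaining case, the minimum of $X$ over the one-step extensions is at most $x-b+\varepsilon2^{-n}$, and the maximum is at most $x+b+\varepsilon2^{-n}$. Their average is at most $X(\rho)$. Every path in $K_X$ comes from a play of the winning strategy, so $X$ is a certificate. Lemma 8 now gives $\underline{\mathit{val}}_\varphi(v)\ge1-x_0-\varepsilon$.

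This proves the first identity, and the second is symmetric. Eve wins everywhere above the first number, and Adam wins everywhere below the second. So the threshold exists exactly when they agree. The inner and outer values both lie between $\underline{\mathit{val}}_\varphi(v)$ and $\overline{\mathit{val}}_\varphi(v)$, which gives the last claim. ∎

### Proof of Proposition 12

**Statement 1.** If $\varphi$ is analytic, so is the winning set of the auxiliary game in Lemma 9. Under analytic determinacy, the proof of Theorem 5 therefore goes through.

Conversely, a game in which the players alternately choose bits is a GBG without bidding vertices. It has a threshold only if one player has a winning strategy. So existence of thresholds implies determinacy of all analytic games on bits, which is a standard equivalent of analytic determinacy. This principle implies that $0^\#$ exists [15], so it fails in the constructible universe.

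**Statement 2.** Take Adam vertices $a_0,a_1$, bidding vertices $b_0,b_1$, and all edges $a_i\to b_j$ and $b_j\to a_i$. A path from $a_0$ is a pair $(w,z)$ of binary sequences, where $w$ lists Adam's choices and $z$ lists the moves from bidding vertices.

Under the continuum hypothesis, there is a set $W\subseteq\{0,1\}^\omega$ of size continuum that is null for every nonatomic finite Borel measure. Any Luzin set has this property [20]. There are at most continuum many closed sets $K$ with $\mathit{val}_K(a_0)>0$. Assign them distinct points $w_K\in W$. Since Adam may play $w_K$ regardless of the coin, there is $z_K$ with $(w_K,z_K)\in K$. Let $A$ be the set of these pairs, and let $\varphi$ be its complement.

Let $\mu$ be a nonatomic finite Borel measure on pairs, and let $D$ be the countable set of atoms of its first marginal. The part of $A$ with first coordinate in $D$ is countable. The rest lies in the $\mu$-null set $(W\setminus D)\times\{0,1\}^\omega$. So $A$ is $\mu$-null, and $\varphi$ is universally measurable.

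Every strategy in the SSG induces a nonatomic measure, since $z$ is uniform. Hence $\varphi$ has probability $1$, and $\overline{\mathit{val}}_\varphi(a_0)=1$. But $A$ meets every closed set of positive value, so $\underline{\mathit{val}}_\varphi(a_0)=0$. By Theorem 11, there is no threshold. ∎

## B Omitted Proofs of Section 5

### Proof of Theorem 13

**The thresholds satisfy the conditions.** Let $f=\mathit{Th}_\varphi$. Condition (a) is Lemma 10.

Suppose (b) fails for a valley $U$ at level $x$, a number $y\in(x,1)$, and a vertex $v\in U$. Put $q=p(y)$. By Theorem 5 and its proof, Adam has a certificate $Y$ at $v$ in $\mathcal G[U]$, for the constant rule $q$, with $Y(v)>0$.

Choose $\kappa>0$ so that $x+\kappa$ is at most $y$ and at most every value of $f$ that exceeds $x$. Put $Y'=x+\kappa Y$. Since $p(Y'(\rho))\le q$ for all $\rho$, we have $Y'\le\mathcal LY'$ in $\mathcal G[U]$ under the rule $p$.

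Give Eve an initial budget strictly between $x$ and $Y'(v)$. By Lemma 6, Adam can keep her budget below $Y'(\rho)$ and keep the token in $U$, unless Eve leaves $U$ from one of her own vertices. There are three cases.

- Eve leaves $U$, to a vertex $u$. Her budget is then below $x+\kappa\le f(u)$.
- The path reaches $Y(\rho)=0$. Her budget is then below $x$, the current threshold.
- Neither happens. Then $Y$ stays positive, and the path violates $\varphi$.

In the first two cases Adam switches to a winning strategy, which suffices by prefix-independence. So he wins although Eve started above the threshold, a contradiction.

Condition (c) is symmetric. If it failed, Eve would have a certificate $X$ in the ridge with $X(v)<1$, and she would keep her budget above $x-\kappa(1-X)$ for a small $\kappa>0$.

**Uniqueness.** Suppose $f$ and $g$ satisfy (a)–(c) and $D=\max(g-f)>0$. Let $M$ be the set where $g-f=D$. Put $x=\min_M f$ and $U=\{v\in M:f(v)=x\}$. Choose $y\in(x,x+D)$ and put $q=p(y)$, which lies in $(0,1)$ by (2). Consider $v\in U$.

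If $v$ is an Eve vertex, all its successors have $f\ge x$, and some have $f=x$. Any successor $u$ with $f(u)=x$ has $g(u)\ge g(v)=x+D$, so $u\in U$.

If $v$ is an Adam vertex, all its successors have $g\le x+D$, and some have $g=x+D$. Any successor $u$ with $g(u)=x+D$ has $f(u)\le f(v)=x$, so $u\in U$.

If $v$ is a bidding vertex, let $f^-,f^+$ and $g^-,g^+$ be the minima and maxima over its successors. By (a) and monotonicity of $\mathcal L_v$ in its second argument,
$$x\ge qf^-+(1-q)f^+,\qquad x+D\le qg^-+(1-q)g^+.$$
Since $g^\pm\le f^\pm+D$, all these inequalities are equalities. A successor $u$ that minimizes $f$ then has $g(u)\ge g^-=f(u)+D$, so $u\in M$ and $f^-\ge x$. It follows that $f^-=f^+=x$ and $g^-=g^+=x+D$. Thus all successors of $v$ are in $U$.

Hence $U$ is a valley of $f$ at level $x$ and a ridge of $g$ at level $x+D$. The values in $\Gamma_q(\mathcal G[U])$ are $1$ by (b) and $0$ by (c), a contradiction. So $g\le f$, and by symmetry $g=f$. ∎

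### Proof of Corollary 14

Reachability and safety reduce to parity by making the target or unsafe vertices absorbing. For parity and mean-payoff specifications, both players have optimal positional strategies in finite stochastic games with rational probabilities [12, 10].

Call a distribution $\mu$ on $U$ *good* if the largest color in its support is even (for parity), or if $\sum_v\mu(v)R(v)\ge r$ (for mean payoff). Call it *bad* otherwise. In a bottom component of a finite Markov chain, the specification has probability $1$ if the stationary distribution is good, and $0$ if it is bad. Both properties are preserved by convex combinations.

So, for rational $y$, all values in $\Gamma_{p(y)}(\mathcal G[U])$ are $1$ exactly when Eve has a positional strategy such that, against every positional strategy of Adam, every stationary distribution is good. All values are $0$ exactly when the dual statement holds for Adam and bad distributions. Encode sets and positional strategies by $0/1$ variables. Both statements then become first-order formulas over the reals, of polynomial size and with a bounded number of quantifier alternations.

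Now require (a), and require the formulas for (b) and (c) on a dense set of $y$ in the respective intervals. This is again such a formula, and $\mathit{Th}_\varphi$ satisfies it. It has no other solution: a dense definable subset of an interval omits only finitely many points, and the uniqueness proof above needs just one $y\in(x,x+D)$, which can be chosen rational and outside these exceptions.

The thresholds are therefore algebraic and can be computed by quantifier elimination. Sentences over the reals with a bounded number of alternations are decidable in PSPACE [21]. ∎

### Proof of Theorem 15

Let $v_0$ be the initial vertex and $r_0$ the bound. Put $M=\max|R|/(1-\lambda)$. A *state* is a pair $(v,r)$ of a vertex and a residual target. It has the same type as $v$, and its successors are the pairs $(u,(r-R(v))/\lambda)$ with $u\in E(v)$. Call a state *lost* if $r>M$ and *won* if $r<-M$.

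If a path has discounted sum $S$, its residual target after $i$ steps differs from $(r_0-S)/\lambda^i$ by at most $M$. So the path reaches a lost state exactly when $S<r_0$, and a won state exactly when $S>r_0$.

Let $F(v,r)$ and $F'(v,r)$ be the thresholds at $v$ for "sum $\ge r$" and "sum $>r$". They exist by Theorem 5.

**The algorithm.** Let $Q_k$ be the finite set of states reachable from $(v_0,r_0)$ in at most $k$ steps. Form a game graph on $Q_k$ in which won and lost states are absorbing and all other edges leaving $Q_k$ go to a new sink. Let $\underline F_k$ be the initial threshold for avoiding the lost states. Let $\overline F_k$ be the initial threshold for avoiding both the lost states and the sink. Then
$$\underline F_k\le F(v_0,r_0)\le\overline F_k,$$
and both bounds are computable by Corollary 14. The algorithm increases $k$ until they differ by less than $\varepsilon$. It remains to show that both converge to $F(v_0,r_0)$.

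**Lower bounds.** Let $Y$ be an Adam certificate for "sum $\ge r_0$". The finite paths that have kept $Y$ positive and have not reached a lost state form a tree with no infinite branch. By König's lemma, this tree is finite. So Adam's strategy from $Y$ forces a lost state within a bounded number of steps, and $\underline F_k\ge Y(v_0)$ for large $k$. The supremum of $Y(v_0)$ is $F(v_0,r_0)$.

In the same way, an Eve certificate for "sum $>r$" forces a won state within a bounded number of steps.

**Upper bounds.** Fix $\eta>0$. For $r<r'$ we have $F(v,r)\le F'(v,r)\le F(v,r')$. So for each $v$, the intervals $(F(v,r),F'(v,r))$ are disjoint subsets of $[0,1]$, and
$$J=\{(v,r):F'(v,r)-F(v,r)>\eta\}$$
is finite. It contains no lost state, since $F=F'=1$ there.

Suppose Eve starts with more than $F(v_0,r_0)+2\eta$. By Lemmas 10 and 6, she can keep her budget above $F+2\eta$ at the current state. She does so until the first state $(v,r)$ outside $J$, if there is one. Only finitely many states can occur in this role, and at each of them her budget exceeds $F'(v,r)+\eta$. For each, fix in advance a certificate for "sum $>r$" with initial value at most $F'(v,r)+\eta$. Eve now follows it, and reaches a won state within a bounded number of steps.

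This strategy avoids the lost states. Up to the first won state, all its plays stay in one finite set of reachable states. That set is contained in $Q_k$ for large $k$, so $\overline F_k\le F(v_0,r_0)+2\eta$.

The statement about SSGs follows from Theorem 5 with $\tau=0$. ∎

## C Omitted Proofs of Section 6

After a linear-time transformation, the SSG has a single absorbing target $t$, and every vertex has at most two successors. Let $n$ now denote the number of vertices. We write $a,b$ for the successors of a vertex $v$, allowing $a=b$. Put
$$\gamma=2^{-2n-2},\qquad k=4n+4,\qquad\varepsilon=2^{-k}.$$

### C.1 Two Estimates

The first estimate is a version of Condon's reduction to stopping games [13]. Let $w\colon V\to[0,1]$ be the unique solution of the contracting system given by $w(t)=1$ and, for $v\ne t$,
$$w(v)=\begin{cases}\frac{1-\varepsilon}{1+\varepsilon}\max\{w(a),w(b)\}&\text{at Eve vertices},\\[2pt] \frac{1-\varepsilon}{1+\varepsilon}\min\{w(a),w(b)\}&\text{at Adam vertices},\\[2pt] (1-\varepsilon)\frac{w(a)+w(b)}2&\text{at random vertices}.\end{cases}\tag{4}$$

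**Lemma 18 (Discounting).** *If $\mathit{val}(v_0)\ge\frac12$, then $w(v_0)\ge\frac12-\frac\gamma2$. Otherwise $w(v_0)\le\frac12-2\gamma$.*

*Proof.* The function $w$ is the value of a modified SSG in which, before each move, the play is stopped with a vertex-dependent probability of at most $2\varepsilon$. A play stopped before $t$ is lost for Eve. Hence $w\le\mathit{val}$.

In the original SSG, both players have optimal positional strategies, and the values are rationals with denominator at most $4^n$ [13]. So a value below $\frac12$ is at most $\frac12-2\gamma$. This proves the second claim.

For the first, fix an optimal positional strategy of Eve and any strategy of Adam in the original SSG. Let $V_0$ be the set of vertices of value $0$. From any vertex outside $V_0$, the target is reached with positive probability whatever Adam does. By the usual attractor construction, it is then reached within $n$ steps with probability at least $2^{-n}$. So the expected time to hit $V_0\cup\{t\}$ is at most $n2^n\le4^n$.

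The target is hit before $V_0$ with probability at least $\mathit{val}(v_0)$, because Adam could switch to an optimal strategy on entering $V_0$. In the modified game, the probability of being stopped before $V_0\cup\{t\}$ is at most $2\varepsilon4^n=\gamma/2$. Hence $w(v_0)\ge\mathit{val}(v_0)-\gamma/2$. ∎

The second estimate is a quantitative form of the uniqueness of Richman functions [16]. Write
$$\operatorname{mid}_v z=\tfrac12\big(\min_{E(v)}z+\max_{E(v)}z\big).$$

**Lemma 19 (Stability).** *Consider a graph with $N$ vertices and a set $B$ reachable from every vertex. Let $z$ and $z^*$ be real functions that agree on $B$. Suppose $z^*(v)=\operatorname{mid}_vz^*$ and $|z(v)-\operatorname{mid}_vz|\le\eta$ for all $v\notin B$. Then $|z-z^*|\le2^{N+1}\eta$.*

*Proof.* Put $d=z-z^*$ and $D=\max d$. For $v\notin B$, choose a successor $v'$ that minimizes $z^*$. If $z^*$ is constant on $E(v)$, choose one that is closer to $B$ than $v$ is. Each step $v\mapsto v'$ lexicographically decreases the pair consisting of $z^*$ and the distance to $B$. So these steps reach $B$ in fewer than $N$ moves.

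Over $E(v)$ we have $\max z-\max z^*\le D$ and $\min z-\min z^*\le d(v')$. Therefore $d(v)\le\eta+\frac12(D+d(v'))$, that is,
$$D-d(v')\le2(D-d(v))+2\eta.$$
Iterating from a vertex with $d=D$ until $B$, where $d=0$, gives $D\le2^{N+1}\eta$. Negating both functions gives the other bound. ∎

### C.2 The Proof of Theorem 16

**Construction.** For vertices $a,b$, put $[a,b]_0=b$. For $i\ge1$, let $[a,b]_i$ be a new vertex with successors $a$ and $[a,b]_{i-1}$. These are the coin-tossing chains of [13].

The *core* of the game contains $V$, two vertices $\top,\bot$, and the following vertices together with their chains:
$$o=[\top,\bot]_1,\qquad u^\uparrow=[u,\top]_k,\quad u^\downarrow=[u,\bot]_k\quad(u\in V\cup\{o\}),$$
$$c=\big[[o,o^\downarrow]_1,\,o\big]_{2n+1},\qquad v_{\mathtt{init}}=[v_0,c]_1.$$
The original edges are replaced as follows.

| Vertex $v$ | New successors |
|---|---|
| the target $t$ | $o^\uparrow$ |
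| any other Eve vertex | $a^\uparrow,\ b^\uparrow,\ v^\downarrow$ |
| any other Adam vertex | $a^\downarrow,\ b^\downarrow,\ v^\uparrow$ |
| any other random vertex | $a^\uparrow,\ b^\downarrow$ |

The core has $N=O(n^2)$ vertices, and each has a path to $\{\top,\bot\}$. Put $m=N+6n+10$. Add absorbing vertices $\mathsf{win}$ and $\mathsf{lose}$, put $e=[\mathsf{win},\mathsf{lose}]_1$, and identify
$$\top=[e,\mathsf{win}]_m,\qquad\bot=[e,\mathsf{lose}]_m.$$
All vertices are bidding vertices, and Eve wants to reach $\mathsf{win}$. The game has $O(n^2)$ vertices and out-degree at most three, and it does not depend on $\tau$.

**Step 1: an exact solution on the core.** Define $z^*(\top)=1$, $z^*(\bot)=-1$, and $z^*(v)=\varepsilon w(v)$ for $v\in V$. On the chains of the core, define
$$z^*([a,b]_i)=(1-2^{-i})z^*(a)+2^{-i}z^*(b).$$
We check that $z^*(v)=\operatorname{mid}_vz^*$ at every core vertex other than $\top$ and $\bot$. This is immediate on the chains. It holds at $t$, since $z^*(o)=0$ and $z^*(o^\uparrow)=\varepsilon$.

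For every $u\in V$,
$$z^*(u^\uparrow)=(1-\varepsilon)\varepsilon w(u)+\varepsilon>0,\qquad z^*(u^\downarrow)=(1-\varepsilon)\varepsilon w(u)-\varepsilon<0.$$
At an Eve vertex $v$, the minimum is therefore attained at $v^\downarrow$ and the maximum at $a^\uparrow$ or $b^\uparrow$. By (4),
$$\operatorname{mid}_vz^*=\varepsilon\,\frac{1-\varepsilon}2\big(\max\{w(a),w(b)\}+w(v)\big)=\varepsilon w(v).$$
The same calculation with $\min$ applies at Adam vertices. At a random vertex, $\operatorname{mid}_vz^*=\varepsilon(1-\varepsilon)\frac{w(a)+w(b)}2=\varepsilon w(v)$.

Finally, $z^*(c)=-\varepsilon(\frac12-\gamma)$, so
$$z^*(v_{\mathtt{init}})=\tfrac\varepsilon2\big(w(v_0)-\tfrac12+\gamma\big).$$
By Lemma 18, this number is positive if $\mathit{val}(v_0)\ge\frac12$ and negative otherwise. Its absolute value is at least $\varepsilon\gamma/4=2^{-6n-8}$.

**Step 2: the thresholds of $\top$ and $\bot$.** Fix $\tau$ and let $p=p_\tau$. We have $\mathit{Th}(\mathsf{win})=0$ and $\mathit{Th}(\mathsf{lose})=1$. Lemma 10 gives $\mathit{Th}(v)=\mathcal L_v(\mathit{Th};\mathit{Th}(v))$ at all other vertices. At $e$ this reads $x=1-p(x)$, whose only solution is $\frac12$.

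Put $\kappa_0=\frac12$, and let $\kappa_i$ be the solution in $[0,\frac12]$ of
$$\kappa_i=p(\tfrac12-\kappa_i)\,\kappa_{i-1}.$$
The solution is unique because $p$ is nondecreasing, and $0<\kappa_i\le\kappa_{i-1}/2$. By (2) and induction, the local equations give
$$\mathit{Th}([e,\mathsf{win}]_i)=\tfrac12-\kappa_i,\qquad\mathit{Th}([e,\mathsf{lose}]_i)=\tfrac12+\kappa_i.$$
With $\kappa=\kappa_m\le2^{-m-1}$, we obtain $\mathit{Th}(\top)=\frac12-\kappa$ and $\mathit{Th}(\bot)=\frac12+\kappa$.

**Step 3: the thresholds on the core.** Suppose the largest threshold on the core exceeds $\frac12+\kappa$. At a vertex attaining it, the bias is positive, so the local equation forces all successors to attain it too. Following a path to $\{\top,\bot\}$ gives a contradiction. Symmetrically, no threshold on the core is below $\frac12-\kappa$.

So $z=(\frac12-\mathit{Th})/\kappa$ maps the core into $[-1,1]$ and agrees with $z^*$ on $\{\top,\bot\}$. At every other core vertex,
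$$z(v)=q_v\max_{E(v)}z+(1-q_v)\min_{E(v)}z,\qquad q_v=p(\mathit{Th}(v)).$$
By (2), $|q_v-\frac12|\le\kappa$. Hence $|z(v)-\operatorname{mid}_vz|\le2\kappa\le2^{-m}$, and Lemma 19 gives
$$|z(v_{\mathtt{init}})-z^*(v_{\mathtt{init}})|\le2^{N+1-m}=2^{-6n-9}.$$
By Step 1, $z(v_{\mathtt{init}})$ has the same sign as $z^*(v_{\mathtt{init}})$. Thus $\mathit{Th}(v_{\mathtt{init}})<\frac12$ if $\mathit{val}(v_0)\ge\frac12$, and $\mathit{Th}(v_{\mathtt{init}})>\frac12$ otherwise. ∎
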